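\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathfrak{B}}
\numberwithin{equation}{section}

\begin{document}

\title[A short existence proof for singular anisotropic equations]
{A short existence proof for singular anisotropic elliptic equations with gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the existence theorems of Brandolini and
C\^irstea for the anisotropic Dirichlet problem
$$\A u+\Phi(x,u,\nabla u)+\Theta(x,u,\nabla u)=\Psi(u,\nabla u)+\B u+f$$
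in a bounded open set. Here $\Phi$ is an absorption term with natural growth, the source
$\Psi(u,\nabla u)=\sum_j|u|^{\theta_j-2}u\,|\partial_ju|^{q_j}$ may be singular at $u=0$, and
$f\in L^1$. The hypothesis on the exponents implies a pointwise bound for $\Psi$, which
survives when $\Phi$ and $\Psi$ are damped by a common factor. One energy inequality and one
compactness argument then cover both $f=0$ and $f\in L^1$. The proof also
allows a wider range of exponents.
\end{abstract}

\maketitle

\section{Introduction and main results}

Brandolini and C\^irstea \cite{BC2} proved that a large class of anisotropic Dirichlet problems
has finite energy solutions when an absorption term with natural growth competes with a possibly
singular source depending on the gradient. The purpose of this paper is to prove their theorems
in full by a shorter argument, which uses no result from \cite{BC2} or from its companion
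\cite{BC1}.

Let $\Omega\subset\R^N$, $N\ge2$, be open and bounded, with arbitrary boundary. Fix exponents
\begin{equation}\label{p}
1<p_1\le\dots\le p_N<\infty\qquad\text{such that}\qquad
p:=N\Big(\sum_{j=1}^N\frac1{p_j}\Big)^{-1}<N,
\end{equation}
and put $p^*=Np/(N-p)$. We work in $X=W_0^{1,\overrightarrow p}(\Omega)$, the completion of
$C_c^\infty(\Omega)$ for the norm $\|u\|=\sum_j\|\partial_ju\|_{L^{p_j}(\Omega)}$. Its dual is
$X^*$, with pairing $\langle\cdot,\cdot\rangle$.

We begin with a model. For $(t,\xi)\in\R\times\R^N$, let
\begin{equation}\label{model}
\Phi_0(t,\xi)=\Big(\mathfrak a_0+\sum_{j=1}^N\mathfrak a_j|\xi_j|^{p_j}\Big)|t|^{m-2}t,
\qquad
\Psi(t,\xi)=\sum_{j=1}^N|t|^{\theta_j-2}t\,|\xi_j|^{q_j},
\end{equation}
where $m>1$, $\mathfrak a_0>0$, and $\mathfrak a_j\ge0$, $\theta_j>0$, $0\le q_j<p_j$ for
$1\le j\le N$. We agree that $|\xi_j|^0=1$ and that $\Phi_0(0,\xi)=\Psi(0,\xi)=0$. Integrals of
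$\Psi(u,\nabla u)$ thus extend over $\{u\neq0\}$, as they do in \cite{BC2}. The model problem is
\begin{equation}\label{eq0}
-\sum_{j=1}^N\partial_j\big(|\partial_ju|^{p_j-2}\partial_ju\big)+\Phi_0(u,\nabla u)
=\Psi(u,\nabla u)+h+f\quad\text{in }\Omega,\qquad u\in X,
\end{equation}
with $h\in X^*$ and $f\in L^1(\Omega)$. There are two regimes.

\smallskip
{\bf Case 1} ({\em non-singular}): $\min_j\theta_j>1$.

{\bf Case 2} ({\em mildly singular}): $\min_j\theta_j\le1$. Here solutions are required to be
non-negative.
\smallskip

Set $m_j=m$ if $\mathfrak a_j>0$ and $m_j=0$ if $\mathfrak a_j=0$. Our condition on the exponents is
\begin{equation}\label{H}
\theta_j<\frac{q_j}{p_j}\,m_j+\Big(1-\frac{q_j}{p_j}\Big)\max\{m,p_N\}
\qquad\text{for }1\le j\le N.
\end{equation}
It follows from the condition of \cite{BC2}; see Remark~\ref{compare}. Solutions are understood
as in Definition~\ref{def} below.

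\begin{theorem}\label{th0}
Assume \eqref{p} and \eqref{H}. Suppose that $f=0$ or $\min_j\mathfrak a_j>0$. In Case~2 suppose
also that $h=0$ and $f\ge0$. Then \eqref{eq0} has a solution $u$. If $f=0$, then
$\Phi_0(u,\nabla u)u$ and $\Psi(u,\nabla u)u$ are integrable and $u$ is an admissible test function.
\end{theorem}

\subsection{A short history of the problem}

Consider first isotropic equations without the source $\Psi$. When the lower order term has
controlled growth, existence follows from the theory of Leray and Lions \cite{LL} and Brezis
\cite{Bre}. Bensoussan, Boccardo and Murat \cite{BBM} treated absorption terms with natural growth
and data in $W^{-1,p'}$. Boccardo and Gallou\"et \cite{BG} showed that an absorption term which
dominates $|\nabla u|^p$ for large $|u|$ yields finite energy solutions even for $L^1$ data.
Boccardo, Gallou\"et and Murat \cite{BGM} unified the two results through the strong convergence of
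truncations. For terms that are singular at $u=0$ we refer to Giachetti, Petitta and Segura de
Le\'on \cite{GPS} and to Giachetti, Mart\'inez-Aparicio and Murat \cite{GMM}.

The anisotropic problem \eqref{eq1} below was solved in \cite{BC1} for $\Psi=0$ and in \cite{BC2}
in general. Boundedness of solutions of the model problem was studied in \cite{BC3}. The proof in
\cite{BC2}, the only one we know, takes its approximate solutions from the main theorem of
\cite{BC1}. It estimates $\Psi$ by H\"older's inequality in several ranges of the exponents, and
repeats this analysis at several stages. For $f=0$ it proves strong convergence of the positive and
negative parts of the approximate solutions. For $f\in L^1(\Omega)$ it uses a second, different
compactness argument.

\subsection{The general problem}\label{general}

Write $E(\xi)=\sum_j|\xi_j|^{p_j}$, and let $T_k(t)=\max\{-k,\min\{t,k\}\}$. We study
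\begin{equation}\label{eq1}
\A u+\Phi(x,u,\nabla u)+\Theta(x,u,\nabla u)=\Psi(u,\nabla u)+\B u+f\quad\text{in }\Omega,
\qquad u\in X,
\end{equation}
where $f\in L^1(\Omega)$ and
$\langle\A u,v\rangle=\int_\Omega A(x,u,\nabla u)\cdot\nabla v\,dx$. The maps
$A=(A_1,\dots,A_N)$, $\Phi$ and $\Theta$ are Carath\'eodory functions on
$\Omega\times\R\times\R^N$. For a.e.\ $x$, all $t$ and all $\xi\ne\widehat\xi$, we assume that
\begin{equation}\label{A}
\left.\begin{aligned}
&A(x,t,\xi)\cdot\xi\ge\nu_0E(\xi),\qquad
\big(A(x,t,\xi)-A(x,t,\widehat\xi)\big)\cdot(\xi-\widehat\xi)>0,\\
&|A_j(x,t,\xi)|\le\nu\big[\eta_j(x)+|t|^{p^*/p_j'}+E(\xi)^{1/p_j'}\big]\qquad(1\le j\le N),
\end{aligned}\right\}
\end{equation}
\begin{equation}\label{Phi}
|\Theta|\le C_\Theta,\qquad t\,\Phi(x,t,\xi)\ge0,\qquad
|\Phi_0(t,\xi)|\le|\Phi(x,t,\xi)|\le\phi(|t|)\big(E(\xi)+c(x)\big).
\end{equation}
Here $\nu_0,\nu,C_\Theta$ are positive constants, $p_j'=p_j/(p_j-1)$,
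$0\le\eta_j\in L^{p_j'}(\Omega)$, $0\le c\in L^1(\Omega)$, and $\phi$ is continuous, positive and
non-decreasing. By continuity, the first inequality in \eqref{A} and the sign of $\Phi$ force
\begin{equation}\label{zero}
A(x,t,0)=0\qquad\text{and}\qquad\Phi(x,0,\xi)=0 .
\end{equation}

The operator $\B:X\to X^*$ maps bounded sets to bounded sets. For a fixed $\varepsilon\in(0,1)$
we consider the following properties.
\begin{itemize}
\item[$(P_1)$] $\langle(1-\varepsilon)\A u-\B u,u\rangle/\|u\|\to\infty$ as $\|u\|\to\infty$.
\item[$(P_2)$] $\langle\B u_n,v_n\rangle\to\langle\B u,v\rangle$ whenever $u_n\rightharpoonup u$
and $v_n\rightharpoonup v$ in $X$.
\item[$(P_3)$] For each $k>0$,
$(1-\varepsilon)\nu_0\int_\Omega E(\nabla u)\,dx-\langle\B u,T_k(u)\rangle\to\infty$ as
$\|u\|\to\infty$.
\end{itemize}
In the terminology of \cite{BC2}, the first two define the class
$\mathfrak{BC}((1-\varepsilon)\A)$, and all three define $\mathfrak{BC}_+((1-\varepsilon)\A)$.
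In Case~2 we always assume in addition that
\begin{equation}\label{sign}
f\ge0,\quad\Theta\le0,\quad\langle\B v,v^-\rangle\ge0,\quad\langle\B w,z\rangle\ge0
\qquad\text{for all }v,w,z\in X\text{ with }w,z\ge0,
\end{equation}
where $v^\pm=\max\{\pm v,0\}$. From now on $\Phi(u)$ stands for $\Phi(x,u,\nabla u)$, and likewise
for other functions of $(x,t,\xi)$.

\begin{defi}\label{def}
A {\em solution} of \eqref{eq1} is a function $u\in X$, non-negative in Case~2, such that
$\Phi(u)\in L^1(\Omega)$ and, for all $v\in X\cap L^\infty(\Omega)$, we have
$\Psi(u)v\in L^1(\Omega)$ and
\begin{equation}\label{weak}
\langle\A u-\B u,v\rangle+\int_\Omega\big(\Phi(u)+\Theta(u)-f\big)v\,dx=\int_\Omega\Psi(u)v\,dx .
\end{equation}
\end{defi}

The next two statements contain Theorems~1.3 and 1.4 of \cite{BC2}. Both apply in Case~1 and in
Case~2.

\begin{theorem}\label{th1}
Assume \eqref{p}, \eqref{H}, \eqref{A}, \eqref{Phi}, $(P_1)$ and $(P_2)$, and let $f=0$. Then
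\eqref{eq1} has a solution $u\in X\cap L^m(\Omega)$. Moreover, $\Phi(u)u$ and $\Psi(u)u$ are
integrable, and \eqref{weak} holds with $v=u$.
\end{theorem}

\begin{theorem}\label{th2}
Assume \eqref{p}, \eqref{H}, \eqref{A}, \eqref{Phi} and $(P_1)$--$(P_3)$, and let
$\min_j\mathfrak a_j>0$. Then \eqref{eq1} has a solution for every $f\in L^1(\Omega)$
(non-negative in Case~2).
\end{theorem}

Theorem~\ref{th0} is the special case $A_j=|\xi_j|^{p_j-2}\xi_j$, $\Phi=\Phi_0$, $\Theta=0$,
$\B u=h$. There $(P_2)$ is obvious, while $(P_1)$ and $(P_3)$ hold because
$\int_\Omega E(\nabla u)\,dx/\|u\|\to\infty$ as $\|u\|\to\infty$.

\begin{rem}\label{compare}
Put $s_j=\theta_jp_j/(p_j-q_j)$ and, for $q_j>0$, $\mathfrak m_j=(p_j-q_j)(s_j-p)/q_j$. The
hypothesis of \cite{BC2} is
$$m>s_j\ \text{ if }\mathfrak a_jq_j=0\text{ and }s_j\ge p,\qquad
m>\min\{\theta_j,\mathfrak m_j\}\ \text{ if }\mathfrak a_jq_j>0\text{ and }\mathfrak m_j>1 .$$
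As observed in \cite{BC3}, this is equivalent to \eqref{H} with $p$ in place of $p_N$. Indeed, that
inequality reads $s_j<\max\{m,p\}$ when $\mathfrak a_jq_j=0$. When $\mathfrak a_jq_j>0$ it reads
``$\theta_j<m$ or $\mathfrak m_j<m$'', which is automatic if $\mathfrak m_j\le1$. Since $p\le p_N$,
the hypothesis of \cite{BC2} implies \eqref{H}. The converse fails when $p_1<p_N$: for $q_j=0$ and
$\theta_j=p$, condition \eqref{H} allows every $m>1$, whereas \cite{BC2} needs $m>p$.
\end{rem}

\subsection{Notation}

We omit $dx$ from integrals and write $|\omega|$ for the measure of a set $\omega$, and
$\chi_\omega$ for its indicator. Constants $C$ and $C_\delta$ may vary, but never depend on $n$.
A sequence $\{g_n\}$ is {\em equi-integrable} if it is bounded in $L^1(\Omega)$ and
$\sup_n\int_\omega|g_n|\to0$ as $|\omega|\to0$. We use three standard facts, which follow from the
theorems of Vitali and Egorov and from H\"older's inequality, respectively.
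\begin{itemize}
\item[(V1)] An equi-integrable sequence that converges a.e.\ converges in $L^1(\Omega)$.
\item[(V2)] If $\{g_n\}$ is equi-integrable, $|b_n|\le C$ and $b_n\to0$ a.e., then $b_ng_n\to0$ in
$L^1(\Omega)$.
\item[(V3)] If $\{a_n\}$ is bounded in $L^s(\Omega)$ with $1<s<\infty$, and
$b\in L^{s'}(\Omega)$, then $\{a_nb\}$ is equi-integrable.
\end{itemize}

\subsection{Strategy for the proof of Theorems~\ref{th1} and \ref{th2}}

The simplification has three sources.

First, \eqref{H} gives a {\em pointwise} bound of $t\Psi$ by a small multiple of
$t\Phi+E(\xi)+|t|^{p_N}$, plus a constant (Lemma~\ref{point}). This replaces all the case
distinctions on the exponents. Second, the bound is preserved when $\Phi$ and $\Psi$ are multiplied
by the {\em same} factor in $[0,1]$. We can therefore regularize both terms at once, and need no
prior existence theory for natural growth terms. Third, one energy inequality
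(Proposition~\ref{energy}) gives the {\em a priori} bounds for both theorems, the equi-integrability
of the lower order terms, and the integrability of $\Phi(u)u$. As a result, one compactness
statement (Proposition~\ref{compact}) serves for both theorems.

The other tools are known. Exponential test functions of $T_k(u_n)-T_k(u)$ come from \cite{BGM}
and are used in \cite{BC1,BC2}. The convenient choice $\varphi'=1+\lambda|\varphi|$ appears in
Degiovanni and Pluda \cite[Section~4]{DP}, who build on Almi and Degiovanni \cite{AD}. We treat the
singularity with the cut-off argument of \cite{GMM}, as adapted in \cite{BC2}, and the fractional
power in \eqref{frac} is also an idea from \cite{BC2}. As in \cite{BB,BC1,BC2}, the datum $f$ is
approximated only after the nonlinearities have been restored. Lemma~\ref{Splus} is a version of
the classical $(S)_+$ property, proved along the lines of Browder \cite{Bro} and Boccardo, Murat and
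Puel \cite[Lemma~5]{BMP}; compare also \cite{W}.

\subsection{Structure of the paper}

Section~\ref{approx} solves the approximate problems and states the two propositions, from which
Theorem~\ref{th1} is deduced in Section~\ref{sec-th1}. The propositions are proved in
Sections~\ref{sec-energy} and \ref{sec-compact}, and Theorem~\ref{th2} in Section~\ref{sec-th2}.
The Appendix lists the standard results that we quote and proves the $(S)_+$ property.

\section{Approximate problems}\label{approx}

From now on \eqref{p}, \eqref{H}, \eqref{A}, \eqref{Phi}, $(P_1)$ and $(P_2)$ are in force, together
with \eqref{sign} in Case~2.

\subsection{The common damping factor}

Set $\kappa_0=1$ and, for $\tau>0$,
$$\kappa_\tau(x,t,\xi)=\frac{|t|}{|t|+\tau\big(1+t\,\Phi(x,t,\xi)+t\,\Psi(t,\xi)\big)}\in[0,1].$$
The function $t\Psi=\sum_j|t|^{\theta_j}|\xi_j|^{q_j}$ is continuous and vanishes at $t=0$. Hence,
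for $\tau>0$, both $\kappa_\tau\Phi$ and $\kappa_\tau\Psi$ are Carath\'eodory functions. They vanish
at $t=0$ and are bounded by $1/\tau$. For $\tau\ge0$ we consider
\begin{equation}\label{Q}\tag{$Q_{\tau,f}$}
\A u+(\kappa_\tau\Phi)(u)+\Theta(u)=(\kappa_\tau\Psi)(u)+\B u+f\quad\text{in }\Omega,\qquad u\in X.
\end{equation}
Solutions are defined as in Definition~\ref{def}, with $\kappa_\tau\Phi$ and $\kappa_\tau\Psi$ in
place of $\Phi$ and $\Psi$. Thus $(Q_{0,f})$ is \eqref{eq1}.

\subsection{Existence of approximate solutions}

\begin{lemma}\label{exist}
For every $\tau>0$, problem $(Q_{\tau,0})$ has a solution.
\end{lemma}

\begin{proof}
Let $g=\kappa_\tau(\Phi-\Psi)+\Theta$, where in Case~2 the first summand is evaluated at
$(x,t^+,\xi)$. This is a bounded Carath\'eodory function. The operator
$\mathcal Pu=\A u+g(u)-\B u$ from $X$ to $X^*$ is bounded. It is coercive by $(P_1)$, since
$\langle\A u,u\rangle\ge0$.

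Suppose that $u_n\rightharpoonup u$ in $X$ and $\limsup\langle\mathcal Pu_n,u_n-u\rangle\le0$. As
$u_n\to u$ in $L^1(\Omega)$, property $(P_2)$ gives $\limsup\langle\A u_n,u_n-u\rangle\le0$. By
Lemma~\ref{Splus}, $u_n\to u$ in $X$. Then $A_j(u_n)\to A_j(u)$ in $L^{p_j'}(\Omega)$, and
$g(u_n)\to g(u)$ in $L^s(\Omega)$ for all $s<\infty$. So
$\langle\mathcal Pu_n,u_n-v\rangle\to\langle\mathcal Pu,u-v\rangle$ for every $v\in X$. Thus
$\mathcal P$ is pseudo-monotone, and Theorem~\ref{brezis} provides $u\in X$ with $\mathcal Pu=0$.

In Case~2 we have $g(u)=\Theta(u)\le0$ on $\{u<0\}$. Hence \eqref{A} and \eqref{sign} give
$$0=\langle\mathcal Pu,u^-\rangle\le-\nu_0\int_\Omega E(\nabla u^-),$$
so $u\ge0$. In both cases $u$ solves $(Q_{\tau,0})$.
\end{proof}

\subsection{Energy inequality and compactness}

\begin{prop}\label{energy}
For every $\delta>0$ there is a constant $C_\delta$, independent of $\tau\ge0$, $f\in L^1(\Omega)$
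and $k>0$, such that every solution $u$ of \eqref{Q} satisfies
\begin{equation}\label{en}
\langle\A u-\B u,T_k(u)\rangle+\frac12\int_\Omega(\kappa_\tau\Phi)(u)\,T_k(u)
\le\int_\Omega f\,T_k(u)+\delta\int_\Omega E(\nabla u)+C_\delta .
\end{equation}
\end{prop}

\begin{prop}\label{compact}
Let $0\le\tau_n\to0$. Let $f_n\to f$ a.e., with $|f_n|\le|f|\in L^1(\Omega)$ and, in Case~2,
$f_n\ge0$. Suppose that $u_n$ solves $(Q_{\tau_n,f_n})$ and that $\{u_n\}$ is bounded in $X$. Then
a subsequence converges weakly in $X$ to a solution of \eqref{eq1}.
\end{prop}

\section{Proof of Theorem~\ref{th1}}\label{sec-th1}

Let $u_n$ be a solution of $(Q_{1/n,0})$. In \eqref{en} take $\delta=\varepsilon\nu_0$, drop the
non-negative term containing $\Phi$, and let $k\to\infty$. Since
$\nu_0\int_\Omega E(\nabla u_n)\le\langle\A u_n,u_n\rangle$, we get
$$\langle(1-\varepsilon)\A u_n-\B u_n,u_n\rangle\le C .$$
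By $(P_1)$, the sequence $\{u_n\}$ is bounded in $X$. Proposition~\ref{compact} gives a solution $u$
of \eqref{eq1} with $f=0$.

Now apply \eqref{en} to $u$, with $\tau=0$, and let $k\to\infty$. Monotone convergence shows that
$\Phi(u)u\in L^1(\Omega)$, and then $u\in L^m(\Omega)$ by \eqref{Phi}. Finally take $v=T_k(u)$ in
\eqref{weak}. As $k\to\infty$, the left-hand side tends to its finite value at $v=u$, while
$0\le\Psi(u)T_k(u)\uparrow\Psi(u)u$. Hence $\Psi(u)u\in L^1(\Omega)$, and \eqref{weak} holds with
$v=u$. \qed

\section{Proof of Proposition~\ref{energy}}\label{sec-energy}

Condition \eqref{H} is used only in the following lemma.

\begin{lemma}\label{point}
For every $\delta>0$ there is $C_\delta$ such that, for a.e.\ $x$, all $(t,\xi)$, all $\tau\ge0$ and
all $k>0$,
\begin{equation}\label{pw}
0\le\kappa_\tau\Psi\,T_k(t)\le\delta\big(\kappa_\tau\Phi\,T_k(t)+E(\xi)+|t|^{p_N}\big)+C_\delta .
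\end{equation}
\end{lemma}

\begin{proof}
Put $r=\max\{m,p_N\}$ and $M=t\Phi+E(\xi)+|t|^{p_N}$. Fix $j$ and let $\alpha=q_j/p_j\in[0,1)$. By
\eqref{H}, the number $\gamma=\alpha m_j+(1-\alpha)r-\theta_j$ is positive. Since
$t\Phi\ge t\Phi_0$, both $|t|^{m_j}|\xi_j|^{p_j}$ and $|t|^r$ are at most $CM$. So for $|t|\ge R>0$,
$$|t|^{\theta_j}|\xi_j|^{q_j}
=|t|^{-\gamma}\big(|t|^{m_j}|\xi_j|^{p_j}\big)^{\alpha}\big(|t|^r\big)^{1-\alpha}
\le CR^{-\gamma}M .$$
Choose $R$ with $CR^{-\gamma}\le\delta/N$. For $|t|\le R$, Young's inequality gives
$|t|^{\theta_j}|\xi_j|^{q_j}\le(\delta/N)|\xi_j|^{p_j}+C_\delta$. Summing over $j$, we obtain
$$0\le t\Psi\le\delta M+C_\delta .$$
For $t\neq0$, multiply this by $\kappa_\tau T_k(t)/t\in[0,1]$ to get \eqref{pw}. The case $t=0$ is
trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{energy}]
Test \eqref{Q} with $T_k(u)$. For $0<\rho\le1/2$, we use \eqref{pw} with $\rho$ in place of $\delta$,
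and the bound $|\Theta(u)T_k(u)|\le\rho|u|^{p_N}+C_\rho$. They show that the left-hand side of
\eqref{en} is at most
$$\int_\Omega f\,T_k(u)+\rho\int_\Omega\big(E(\nabla u)+2|u|^{p_N}\big)+C_\rho .$$
By \eqref{poincare}, $\int_\Omega|u|^{p_N}\le C\int_\Omega E(\nabla u)$. Taking $\rho$ small gives
\eqref{en}.
\end{proof}

\section{Proof of Proposition~\ref{compact}}\label{sec-compact}

Passing to a subsequence, we may assume that $u_n\rightharpoonup u$ in $X$ and $u_n\to u$ a.e. In
Case~2 we have $u\ge0$. Write $\Phi_n=(\kappa_{\tau_n}\Phi)(u_n)$ and
$\Psi_n=(\kappa_{\tau_n}\Psi)(u_n)$, so that
\begin{equation}\label{eqn}
\langle\A u_n-\B u_n,v\rangle+\int_\Omega\big(\Phi_n+\Theta(u_n)-f_n\big)v=\int_\Omega\Psi_nv
\qquad\text{for }v\in X\cap L^\infty(\Omega).
\end{equation}
By (V3), the sequences $\{A(u_n)\cdot\nabla v\}$, for fixed $v\in X$, and
$D_n:=\sum_j|\partial_ju_n|^{q_j}$ are equi-integrable.

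\medskip
{\sc Step 1.} {\em The sequence $\{\Psi_nT_1(u_n)\}$ is equi-integrable, and}
\begin{equation}\label{tail}
\lim_{k\to\infty}\ \sup_n\int_{\{|u_n|\ge k\}}|\Phi_n|=0 .
\end{equation}

We have $\langle\A u_n,T_k(u_n)\rangle\ge0$ and $\|T_k(u_n)\|\le\|u_n\|$. Since $\B$ is bounded,
\eqref{en} gives
$$\frac12\int_\Omega\Phi_nT_k(u_n)\le C+\int_\Omega|f|\,|T_k(u_n)|
\le C+\sqrt k\int_\Omega|u_n|+k\int_{\{|f|>\sqrt k\}}|f|,$$
with $C$ independent of $k$. The integrand on the left is non-negative and equals $k|\Phi_n|$ on
$\{|u_n|\ge k\}$. Dividing by $k$ proves \eqref{tail}. Taking $k=1$ instead, and using \eqref{pw}
and \eqref{poincare}, we get
$$\int_\omega\Psi_nT_1(u_n)\le C\delta+C_\delta|\omega|$$
for every measurable $\omega\subset\Omega$ and every $\delta>0$, with $C$ independent of $\delta$.
This is the required equi-integrability.

\medskip
{\sc Step 2.} {\em For every $k\ge1$, $T_k(u_n)\to T_k(u)$ strongly in $X$.}

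Put $w_n=T_k(u_n)$, $w=T_k(u)$ and $\lambda=\phi(k)/\nu_0$. The function
$\varphi(s)=\lambda^{-1}(e^{\lambda|s|}-1)\operatorname{sign}s$ satisfies
$\varphi'=1+\lambda|\varphi|$. The sequence $v_n=\varphi(w_n-w)$ is bounded in $X$ and in
$L^\infty(\Omega)$, and tends to $0$ a.e. Hence $v_n\rightharpoonup0$ in $X$. We shall take $v=v_n$
in \eqref{eqn}.

On $\{|u_n|<k\}$ we have $A(w_n)=A(u_n)$. On $\{|u_n|\ge k\}$ we have $\nabla w_n=0$, and
$A(w_n)=0$ by \eqref{zero}. Since $\nabla v_n=(1+\lambda|v_n|)\nabla(w_n-w)$, it follows that
$$A(u_n)\cdot\nabla v_n=A(w_n)\cdot\nabla(w_n-w)+\lambda|v_n|\,A(w_n)\cdot\nabla w_n-r_n,$$
where $r_n=\big(\chi_{\{|u_n|\ge k\}}+\lambda|v_n|\big)A(u_n)\cdot\nabla w$. As $\nabla w=0$ a.e.\
on $\{|u|\ge k\}$, (V2) shows that $r_n\to0$ in $L^1(\Omega)$.

Where $|u_n|\ge k$, we have $u_nv_n\ge0$ and so $\Phi_nv_n\ge0$. Where $|u_n|<k$, we use the growth
bound in \eqref{Phi}. Thus, a.e.\ in $\Omega$,
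$$\Phi_nv_n\ge-\phi(k)|v_n|\big(E(\nabla w_n)+c\big)
\ge-\lambda|v_n|\,A(w_n)\cdot\nabla w_n-\phi(k)\,c\,|v_n| .$$
When we add the last two displays, the terms containing $A(w_n)\cdot\nabla w_n$ cancel. So
\eqref{eqn} gives
\begin{equation}\label{key}
\langle\A w_n,w_n-w\rangle\le\int_\Omega\Psi_nv_n+\langle\B u_n,v_n\rangle
+\int_\Omega\Big[r_n+\big(|f|+C_\Theta+\phi(k)c\big)|v_n|\Big].
\end{equation}
The last two terms tend to $0$, by $(P_2)$ and dominated convergence. For the first, let
$\theta=\min\{1,\theta_1,\dots,\theta_N\}$. We claim that
\begin{equation}\label{frac}
\Psi_nv_n\le|v_n|\,\Psi_nT_1(u_n)+C|v_n|^\theta D_n .
\end{equation}
This is clear where $|u_n|\ge1$ or $u_n=0$. Elsewhere $|\Psi_n|\le|u_n|^{\theta-1}D_n$, which
settles Case~1, since then $\theta=1$. In Case~2 we have $\Psi_n\ge0$, so only points with $v_n>0$
matter. At these points $v_n\le\varphi(w_n)\le Cu_n$, because $w\ge0$. Hence
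$u_n^{\theta-1}v_n\le Cv_n^\theta$, and \eqref{frac} follows.

By Step~1 and (V2), the right-hand side of \eqref{frac} tends to $0$ in $L^1(\Omega)$. So
\eqref{key} gives $\limsup\langle\A w_n,w_n-w\rangle\le0$. Since $w_n\rightharpoonup w$ in $X$,
Lemma~\ref{Splus} completes Step~2.

\medskip
{\sc Step 3.} {\em Passage to the limit on the left-hand side of \eqref{eqn}.}

By Step~2 and a diagonal argument, we may assume that $\nabla u_n\to\nabla u$ a.e. Then
$\kappa_{\tau_n}(u_n)\to1$ a.e.\ on $\{u\ne0\}$, while $\Phi(u_n)\to0=\Phi(u)$ a.e.\ on $\{u=0\}$ by
\eqref{zero}. Hence $\Phi_n\to\Phi(u)$ a.e. For every $k\ge1$,
$$|\Phi_n|\le\phi(k)\big(E(\nabla T_k(u_n))+c\big)+|\Phi_n|\,\chi_{\{|u_n|\ge k\}},$$
so $\{\Phi_n\}$ is equi-integrable by Step~2 and \eqref{tail}. Now (V1) gives
\begin{equation}\label{conv}
\Phi_n\to\Phi(u)\quad\text{and}\quad A(u_n)\cdot\nabla v\to A(u)\cdot\nabla v
\qquad\text{in }L^1(\Omega),\text{ for every }v\in X .
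\end{equation}
In particular $\Phi(u)\in L^1(\Omega)$. Fix $v\in X\cap L^\infty(\Omega)$, and denote the left-hand
side of \eqref{weak} by $L(v)$. From \eqref{eqn}, \eqref{conv}, $(P_2)$ and dominated convergence,
\begin{equation}\label{L}
\lim_{n\to\infty}\int_\Omega\Psi_nv=L(v).
\end{equation}

\medskip
{\sc Step 4.} {\em We have $\Psi(u)v\in L^1(\Omega)$ and $L(v)=\int_\Omega\Psi(u)v$.}

In Case~1, $\Psi$ is continuous and vanishes at $t=0$, so $\Psi_n\to\Psi(u)$ a.e. Moreover,
$|\Psi_n|\le\Psi_nT_1(u_n)+D_n$. By Step~1 and (V1), $\Psi_n\to\Psi(u)$ in $L^1(\Omega)$, and the
claim follows from \eqref{L}.

In Case~2 we may assume that $v\ge0$, by writing $v=v^+-v^-$. For $0<\sigma\le1$ and $t\ge0$, let
$Z_\sigma(t)=1-T_\sigma(t)/\sigma$. This function is non-negative and non-increasing, so
$A(u_n)\cdot\nabla Z_\sigma(u_n)\le0$. Test \eqref{eqn} with $Z_\sigma(u_n)v\ge0$. By \eqref{sign}
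and $f_n\ge0$, we may drop the terms containing $\B$, $\Theta$ and $f_n$, and we obtain
$$0\le\int_\Omega\Psi_nZ_\sigma(u_n)v
\le\int_\Omega Z_\sigma(u_n)\big(A(u_n)\cdot\nabla v+\Phi_nv\big).$$
The function $\Psi(t,\xi)T_\sigma(t)$ is continuous and vanishes at $t=0$. Hence
$\Psi_nT_\sigma(u_n)\to\Psi(u)T_\sigma(u)$ a.e., and also in $L^1(\Omega)$ by Step~1 and (V1).
Letting $n\to\infty$ and using \eqref{conv} and \eqref{L}, we find
$$0\le L(v)-\int_\Omega\Psi(u)\,\frac{T_\sigma(u)}{\sigma}\,v
\le\int_\Omega Z_\sigma(u)\big(A(u)\cdot\nabla v+\Phi(u)v\big).$$
Now let $\sigma\downarrow0$. Then $Z_\sigma(u)\to\chi_{\{u=0\}}$. Almost everywhere on $\{u=0\}$ we
have $\nabla u=0$, so $A(u)=0$ and $\Phi(u)=0$ there by \eqref{zero}. The right-hand side therefore
tends to $0$. Since $T_\sigma(u)/\sigma\uparrow\chi_{\{u>0\}}$, monotone convergence gives
$\int_\Omega\Psi(u)v=L(v)<\infty$.

Thus $u$ is a solution of \eqref{eq1}. \qed

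\section{Proof of Theorem~\ref{th2}}\label{sec-th2}

Let $f_n=T_n(f)$. The function $\Theta-f_n$ is bounded, and non-positive in Case~2.
Theorem~\ref{th1}, applied with $\Theta-f_n$ in place of $\Theta$, gives a solution $u_n$ of
$(Q_{0,f_n})$.

Fix $k$ with $k^m\min_j\mathfrak a_j\ge2\nu_0$. By \eqref{Phi}, we have
$\frac12\Phi(u_n)T_k(u_n)\ge\nu_0E(\nabla u_n)$ on $\{|u_n|\ge k\}$. By \eqref{A}, we have
$\langle\A u_n,T_k(u_n)\rangle\ge\nu_0\int_{\{|u_n|<k\}}E(\nabla u_n)$. Hence \eqref{en}, with
$\tau=0$ and $\delta=\varepsilon\nu_0$, yields
$$(1-\varepsilon)\nu_0\int_\Omega E(\nabla u_n)-\langle\B u_n,T_k(u_n)\rangle
\le k\|f\|_{L^1(\Omega)}+C .$$
By $(P_3)$, the sequence $\{u_n\}$ is bounded in $X$. Proposition~\ref{compact}, with $\tau_n=0$,
gives a solution of \eqref{eq1}. \qed

\appendix
\section{Standard facts and the $(S)_+$ property}

The space $X$ is reflexive and separable. It embeds continuously in $W_0^{1,p_1}(\Omega)$, hence
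compactly in $L^1(\Omega)$ by Rellich's theorem. As in the isotropic case, $X$ is stable under
composition with Lipschitz, piecewise $C^1$ functions vanishing at $0$, and $X\cap L^\infty(\Omega)$
is an algebra, with the usual chain and product rules. Integration along lines parallel to the
$x_N$-axis gives the Poincar\'e inequality (see also \cite{FGK})
\begin{equation}\label{poincare}
\|u\|_{L^{p_N}(\Omega)}\le(\operatorname{diam}\Omega)\,\|\partial_Nu\|_{L^{p_N}(\Omega)}
\qquad\text{for }u\in X .
\end{equation}
Under \eqref{p}, Troisi's inequality \cite{T} gives $\|u\|_{L^{p^*}(\Omega)}\le C\|u\|$ for
$u\in X$. By \eqref{A}, the Nemytskii map $u\mapsto A_j(u)$ is therefore bounded and continuous from
$X$ to $L^{p_j'}(\Omega)$.

\begin{theorem}[Brezis \cite{Bre}; see {\cite[Theorem~27.A]{Z}}]\label{brezis}
Let $V$ be a real, separable, reflexive Banach space, and let $\mathcal P:V\to V^*$ map bounded sets
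to bounded sets. Suppose that $\mathcal P$ is coercive, that is,
$\langle\mathcal Pu,u\rangle/\|u\|_V\to\infty$ as $\|u\|_V\to\infty$. Suppose also that it is
pseudo-monotone, that is, $u_n\rightharpoonup u$ and
$\limsup\langle\mathcal Pu_n,u_n-u\rangle\le0$ imply
$\liminf\langle\mathcal Pu_n,u_n-v\rangle\ge\langle\mathcal Pu,u-v\rangle$ for all $v\in V$. Then
$\mathcal P$ is surjective.
\end{theorem}

\begin{lemma}\label{Splus}
Assume \eqref{p} and \eqref{A}. If $w_n\rightharpoonup w$ in $X$ and
$\limsup\langle\A w_n,w_n-w\rangle\le0$, then $w_n\to w$ in $X$.
\end{lemma}

\begin{proof}
Every subsequence satisfies the hypotheses, so it suffices to find one that converges. We may thus
assume that $w_n\to w$ a.e. Put
$$e_n=\big(A(w_n)-A(w)\big)\cdot\nabla(w_n-w),\qquad
h_n=|A(w_n)\cdot\nabla w|+|A(w)\cdot\nabla(w_n-w)| .$$
Then $\limsup\int_\Omega e_n\le0$, the sequence $\{h_n\}$ is equi-integrable by (V3), and \eqref{A}
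gives
\begin{equation}\label{eh}
\nu_0E(\nabla w_n)\le e_n+h_n .
\end{equation}

Fix $x$ outside a suitable null set. By the growth bound in \eqref{A},
$h_n(x)\le C(x)\big(1+E(\nabla w_n(x))\big)^\beta$, where $\beta=\max\{1/p_1,1/p_N'\}<1$. Suppose
that $e_n(x)\to\ell\in[-\infty,0]$ along some subsequence. By \eqref{eh}, $\nabla w_n(x)$ is bounded
along that subsequence. Each of its cluster points $\xi$ satisfies
$$\big(A(x,w(x),\xi)-A(x,w(x),\nabla w(x))\big)\cdot\big(\xi-\nabla w(x)\big)=\ell\le0 .$$
Strict monotonicity forces $\xi=\nabla w(x)$ and $\ell=0$. This proves that $e_n^-\to0$ a.e., and
that $e_n(x)\to0$ implies $\nabla w_n(x)\to\nabla w(x)$.

By \eqref{eh} we have $e_n^-\le h_n$, so $e_n^-\to0$ in $L^1(\Omega)$ by (V1). Since
$|e_n|=e_n+2e_n^-$, it follows that $e_n\to0$ in $L^1(\Omega)$. Along a subsequence, $e_n\to0$ a.e.,
and hence $\nabla w_n\to\nabla w$ a.e. Finally, $\{E(\nabla w_n)\}$ is equi-integrable by
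\eqref{eh}. So (V1) gives $E(\nabla w_n-\nabla w)\to0$ in $L^1(\Omega)$.
\end{proof}

\end{document}
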